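# Existence, Multiplicity and Instability of Wormholes with Chiral Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the static, spherically symmetric wormholes supported by a phantom scalar and an SU(2) chiral field. In the non-linear sigma model they exist if and only if the gravitational coupling satisfies α < 1. Each nonzero topological charge then has exactly one monotone profile, and for α ≤ 1/2 there are no others. For 1/2 < α < 1, outside a discrete set, every charge has infinitely many profiles, with unboundedly many throats. As α → 1 the monotone wormhole of charge n splits into n Einstein universes, at a rate that we determine. We prove that every sigma model wormhole is linearly unstable. Existence and instability persist with a Skyrme term for sufficiently large wormholes.

## I. Introduction

A traversable wormhole in general relativity needs matter that violates the null energy condition. The simplest example is the Ellis–Bronnikov solution with a massless phantom scalar [1,2].

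Charalampidis, Ioannidou, Kleihaus and Kunz [3] added a chiral field of unit topological charge. In the non-linear sigma (NLS) model they found numerically one symmetric branch for α < 1, which develops two throats and pinches off an Einstein universe as α → 1. They also constructed Skyrmionic wormholes. Each solution that they tested numerically had an unstable mode.

The closest rigorous results concern related problems. On a *fixed* Ellis background there is a unique, stable chiral field of each charge [4,5]. Sobak proved existence for the Einstein–Yang–Mills–phantom system [6]. Instability is proved for a single phantom field [7,8] and for several free scalars, which reduce to that case [9]. These instability proofs rest on a scalar master equation. Here two coupled fields propagate, with kinetic terms of opposite sign.

We call two NLS wormholes of the same *profile* if they differ only in size and mass parameter (Section III). For α > 0 and a nonconstant chiral field we prove the following.

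1. NLS wormholes exist if and only if α < 1. For each such α and each charge n ≠ 0 there is exactly one monotone profile. For α ≤ 1/2 there are no other profiles.
2. For α near 1 the massless monotone wormhole of charge n > 0 has exactly n+1 throats. Its n bellies approach Einstein universes, and the ratio of throat to belly radius obeys the $(1-\alpha)^{1/3}$ law (13).
3. Every NLS wormhole has a regular, normalizable, exponentially growing radial mode, whatever its profile and mass.
4. For α in (1/2,1), outside a set that can accumulate only at 1/2, there are infinitely many profiles of each charge, including zero.
5. The solutions constructed for 1 and 4 extend to Skyrmionic wormholes of all sufficiently large sizes, and these are unstable too.

Our shooting argument is of the type used in [4,6,10], combined with symbolic coding as in [11]. The stability proof uses the gauge of [3], saddle point reduction [12], and continuation in the growth rate as in [13].

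Section II gives the equations and Section III their phase space. Section IV proves statements 1 and 2, Section V statement 3, and Section VI statements 4 and 5.

## II. Action and Field Equations

### A. Action

In the units of [3], with $\gamma=1/e^2$ and $L_\mu=\partial_\mu U\,U^\dagger$, the action is

$$\int\Big[\frac{\mathcal R}{4\alpha}+\frac12\partial_\mu\phi\,\partial^\mu\phi+\frac14{\rm Tr}\,L_\mu L^\mu+\frac{\gamma}{32}{\rm Tr}\,[L_\mu,L_\nu][L^\mu,L^\nu]\Big]\sqrt{-g}\,d^4x .$$

The NLS model is γ = 0.

### B. Ansätze

We take the hedgehog $U=\cos F+i\sin F\,\vec e\cdot\vec\tau$ and a harmonic radial coordinate [2]:

$$g=A^2(-dt^2+R^4dx^2)+R^2d\Omega^2,\qquad \phi=Dx .\tag{1}$$

Here D is constant and A, R, F depend on (t,x). The phantom equation holds identically. Every static spherically symmetric solution has this form. We write

$$A=e^u,\qquad r=AR=e^\rho,\qquad w=\sin^2F,\qquad y=\gamma/R^2 .$$

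### C. Einstein and Matter Field Equations

Let a prime denote $\partial_x$. Up to a constant factor and total derivatives, the reduced Lagrangian is

$$\begin{aligned}\mathcal L={}&-\rho'^2+u'^2+\alpha(1+2yw)F'^2-r^2(1-2\alpha w-\alpha yw^2)\\&-R^4\big[\alpha(1+2yw)F_t^2-\rho_t^2+u_t^2-4(\rho_t-u_t)^2\big].\end{aligned}\tag{2}$$

Put $\mathcal E_{\mu\nu}=G_{\mu\nu}-2\alpha T_{\mu\nu}$. Varying (2) gives the chiral equation and $\mathcal E^t_t=\mathcal E^\theta_\theta=-\mathcal E^x_x$. The remaining equations, $\mathcal E_{xx}=\mathcal E_{tx}=0$, are constraints. On solutions of (2) the Bianchi identity reads

$$\partial_t\mathcal E_{xx}=\mathcal E_{tx}',\qquad \mathcal E_{xx}'=\partial_t(R^4\mathcal E_{tx}).\tag{3}$$

For static fields let $ds=r\,dx$, denote $d/ds$ by a dot, and set $P=\dot F$, $N=\dot\rho$, $v=\dot u$. Then

$$\begin{aligned}&\tfrac{d}{ds}[(1+2yw)P]=-N(1+2yw)P+(1+yP^2+yw)\sin2F,\\&\dot N=1-N^2-2\alpha w+2\alpha ywP^2,\\&\dot v=-Nv+\alpha yw(2P^2+w),\qquad \dot y=2(v-N)y .\end{aligned}\tag{4}$$

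The static constraint fixes D in terms of the conserved energy of (2):

$$\alpha D^2=r^2\big[1-N^2+v^2+\alpha(1+2yw)P^2-2\alpha w-\alpha yw^2\big].\tag{5}$$

Until Section VI B we set γ = 0. Then $u''=0$, so $u=mx$ after rescaling t, and

$$\dot F=P,\qquad \dot P=\sin2F-NP,\qquad \dot N=1-N^2-2\alpha w .\tag{6}$$

We introduce

$$H=P^2-2w,\quad E=1-N^2+\alpha H,\quad h=P^2-w,\quad J=r^2(2NP-\sin2F).$$

Differentiation gives

$$\dot H=-2NP^2,\qquad \dot E=-2NE,\qquad \dot N=E-\alpha P^2,\tag{7}$$

$$\dot h=-PJ/r^2,\qquad \dot J=4(1-\alpha)r^2wP .\tag{8}$$

The last identity singles out α = 1, where (6) is the complex Liouville equation $(\rho+iF)''=e^{2(\rho+iF)}$.

## III. Wormhole Geometry

### A. Boundary Conditions

Let η be proper radial distance, $d\eta=R\,ds$. A *wormhole* is a smooth static solution for all real η, with A, R > 0, such that A has positive limits at both ends and

$$dR/d\eta\to\pm1\quad(\eta\to\pm\infty),\qquad F(-\infty)=0,\qquad F(\infty)=n\pi .$$

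Our orientation is opposite to that of [3]. The coordinate x covers a bounded interval $(x_-,x_+)$, while s covers the real line.

We have $N=dR/d\eta+m/r\to\pm1$. Also P → 0, because F converges and $|\dot P|\le C(1+|P|)$. So a wormhole is an orbit of (6) from $(F,P,N)=(0,0,-1)$ to $(n\pi,0,1)$. This orbit is its *profile*. Since N increases somewhere, (7) gives

$$E=k^2/r^2,\qquad k>0,\qquad \alpha D^2=k^2+m^2 .$$

Conversely, each such orbit gives a wormhole for every k > 0 and every real m. The mass parameters of the ends are $\pm m/A(\pm\infty)$. When studying profiles we set k = 1.

### B. Asymptotic Regions

The equilibrium (0,0,−1) has eigenvalues 2, 2, −1. Its unstable manifold is an analytic graph over (F,E), and substitution in (6) gives $P=2F-FE/5$ up to cubic terms. By Poincaré's theorem the flow on this manifold is analytically linearizable. Its orbits with E ≥ 0 are therefore labelled by

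$$c=\lim_{s\to-\infty}F/E\in[-\infty,\infty].$$

The value c = 0 gives F ≡ 0. The orbits c = ±∞ have E = 0, and hence N < −1 by (7). For the others,

$$J\to-6c,\qquad P=2F-\frac{F^2}{5c}+o(F^2).\tag{9}$$

The system is invariant under the reflection $(s,F,P,N)\mapsto(-s,n\pi-F,P,-N)$. So a profile is also determined by $c_+=\lim_{s\to\infty}(n\pi-F)/E$, and at the right end

$$J\to6c_+,\qquad P=2(n\pi-F)-\frac{(n\pi-F)^2}{5c_+}+o\big((n\pi-F)^2\big).\tag{10}$$

The equilibrium (0,0,1) has eigenvalues 1, −2, −2. Let Γ be the orbit that leaves it with F > 0. It describes a regular centre. Along Γ we have E = 0, and J and h start from zero.

### C. Topological Charge and Words

For each of these orbits, record a letter + or − whenever F crosses a level in $\pi/2+\pi\mathbb Z$ upwards or downwards. This gives its *word*. The charge of a wormhole is the sum of its letters.

Unless F is constant, P and sin 2F never vanish together. Crossings are thus transversal, and every finite initial part of a word is locally constant in (α,c). Moreover, by (6),

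$$|F-n\pi|\ \text{ has no local maximum with value in }(0,\pi/2).\tag{11}$$

All our orbits have E ≥ 0 and N < 1. We need three facts about them.

**(a)** *If N < −1 somewhere, then F runs monotonically to ±∞ from there on.* We say that the orbit *escapes*.

Indeed, $\dot N\le1-N^2$ gives N → −∞. Also $\alpha P^2\ge N^2-1$, so $|dF/dN|\ge\sqrt{(N^2-1)/\alpha}\,/(N^2+2\alpha)$, which is not integrable.

**(b)** *An orbit with a finite word converges to some (nπ,0,±1). If E > 0, it is a wormhole profile.*

By (a), |N| ≤ 1, so the orbit is global. By (11), F is eventually monotone and converges. Then P → 0 and sin 2F → 0. Suppose the limit lay in $\pi/2+\pi\mathbb Z$. The distance G > 0 to it would obey $\ddot G+N\dot G+\sin2G=0$. Then $\xi=\dot G/G$ would eventually satisfy $\dot\xi\le-\xi^2+|\xi|-1$ and blow up, which is impossible. Hence F → nπ, and $\dot N=1-N^2+o(1)$ gives N → ±1 and E → 0. If E > 0, the equation $\dot E=-2NE$ excludes N → −1.

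**(c)** *Let α < 1. Any orbit sufficiently near a wormhole with word W either has word W or has a word beginning with $W{+}{-}$ or $W{-}{+}$.*

Such an orbit either lies on the local stable manifold of (nπ,0,1), or follows a translate of ±Γ for as long as we wish. So it suffices to show that the word of Γ begins with +−. Its first letter is +, by (11) and (b). While P > 0, (8) shows that J > 0 and that h decreases from zero. Thus F can neither reach π nor converge to it, and by (b) it turns in (π/2,π). By (11) and (b), the second letter is −.

## IV. Symmetric Wormholes

### A. The Maximal Coupling

Let α ≥ 1. By the symmetry F → −F we may assume c > 0. As long as P > 0, (8) and (9) give J ≤ −6c. At a first zero of P we would then have $\dot P=\sin2F=-J/r^2>0$, which is impossible.

So P > 0 and J ≤ −6c throughout. An increasing profile, however, has $J\to6c_+\ge0$. Hence *there is no wormhole with nonconstant F for α ≥ 1*, symmetric or not. By (a) and (b), every orbit with $0<c\le\infty$ then has the word +++⋯.

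### B. Existence

Let α < 1. For a letter ε, let $\bar\varepsilon$ be the opposite letter. Let $U_W$ be the open set of real c whose word begins with W.

Call the pair (W,ε) *admissible* if some open interval $I\subset U_W$ contains both an orbit with word $W\varepsilon\varepsilon\varepsilon\cdots$ and a point of $U_{W\bar\varepsilon}$. The pair (∅,+) is admissible with $I=\mathbb R$, since orbits near c = ±∞ escape monotonically.

Given an admissible pair, let I′ be the component of $I\cap U_{W\varepsilon}$ containing the first of these orbits. Since I′ ≠ I, it has an endpoint $c_0\in I$. This point lies in neither of the disjoint open sets $U_{W\varepsilon}$ and $U_{W\bar\varepsilon}$. Its word is therefore W, and it is a wormhole by (b). By (c), the points of I′ near $c_0$ lie in $U_{W\varepsilon\bar\varepsilon}$. We have shown:

*If (W,ε) is admissible, then W is the word of a wormhole and (Wε,ε) is admissible.*

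By induction every word $+^n$ occurs. By (11) its profile increases from 0 to nπ, with P > 0.

### C. Uniqueness

Along an increasing profile we use F as the variable. Then (8) becomes

$$\frac{dh}{dF}=-JE,\qquad \frac{dJ}{dF}=\frac{4(1-\alpha)w}{E}.\tag{12}$$

Here J increases strictly from a negative to a positive value, and h vanishes at both ends. So h > 0 in between, that is, $P>|\sin F|$.

Fix F and $P>|\sin F|$, and regard $J=(2NP-\sin2F)/E$ as a function of N. Since $1+\alpha H>\cos^2F$,

$$\tfrac12E^2J_N=P(1+\alpha H+N^2)-N\sin2F>|\sin F|\,(|N|-|\cos F|)^2\ge0 .$$

The interval E > 0 has endpoints $N=\pm\sqrt{1+\alpha H}$, where $2|N|P>|\sin2F|$. Thus J maps this interval diffeomorphically onto $\mathbb R$. Consequently E is a smooth function of F and of (h,J) in the convex set $(0,\infty)\times\mathbb R$. The chain rule gives

$$\frac{\partial(JE)}{\partial J}\Big|_h=\frac{2P}{J_N}>0,\qquad \frac{\partial E}{\partial h}\Big|_J=\frac{2(\alpha P^2+N^2)}{PEJ_N}>0 .$$

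Suppose two increasing profiles of charge n had $\tilde c>c$. By (9), the differences $\tilde h-h$ and $J-\tilde J$ are positive near F = 0. By (12) and the inequalities above, they solve a linear system with nonnegative off-diagonal coefficients. They therefore stay positive on (0,nπ).

At the right end this gives $\tilde c_+\le c_+$, and the inequality is strict because the orbits differ. Now (10) gives $\tilde h<h$ near nπ, a contradiction.

So *the monotone profile is unique*. In particular it is invariant under reflection, $c_+=c$, and for m = 0 the wormhole is symmetric.

If α ≤ 1/2, then $\rho''=r^2(1-2\alpha w)\ge0$, and N changes sign only once. By (7), H first increases and then decreases. It is positive near both ends by (9) and (10), so it is positive everywhere and P never vanishes. Thus *for α ≤ 1/2 every nonconstant profile is monotone*.

### D. The Limit α → 1

Fix n ≥ 1, take m = 0 and put δ = 1−α. We show that *for small δ the monotone wormhole has n+1 throats and n bellies. The throat radii are k(1+o(1)), and the belly radii $L_j$ satisfy*

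$$\frac{k}{L_j}=\Big(\frac{3\pi^2\delta}{4}\Big)^{1/3}\big(b_j+o(1)\big),\qquad 2b_j-b_{j-1}-b_{j+1}=b_j^{-2},\qquad b_0=b_{n+1}=0 .\tag{13}$$

These equations have exactly one positive solution, the minimizer of the strictly convex function $\frac12\sum(b_{j+1}-b_j)^2+\sum b_j^{-1}$. For the branch of [3], where n = 1, the ratio is asymptotic to $[3\pi^2(1-\alpha)/8]^{1/3}$.

Set k = 1 and $x_-=0$. First, c → 0. Otherwise a subsequence would approach an α = 1 orbit with word +++⋯, and would have more than n letters. Also |J| ≤ 6c.

The function $\zeta=e^{-\rho-iF}$ obeys

$$\zeta''+\zeta=(iJ-\delta F'^2)\zeta,\qquad \zeta(0)=0,\quad\zeta'(0)=1 .$$

The right side is bounded by $6c|\zeta|+\delta F'|\zeta'|$, and $\int F'dx=n\pi$. Gronwall's inequality gives ζ → sin x in $C^1$ on bounded intervals. Each complete passage of ζ near the origin raises F by π+o(1). Since $\zeta(x_+)=0$, it follows that $x_+\to(n+1)\pi$.

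Furthermore,

$$(|\zeta|^2)''=2|\zeta'|^2-2(1+\delta F'^2)|\zeta|^2,$$

and $F'|\zeta|\le|\zeta'|$. So $r^{-2}\to\sin^2x$ in $C^2$. This gives exactly n+1 throats, with radii tending to 1, and n bellies at points $x_j\to j\pi$, with $L_j\to\infty$.

In the variable $\tau=L_j(x-x_j)$, both $r/L_j$ and |sin F| tend to $(1+\tau^2)^{-1/2}$. This is the round three-sphere with the identity map.

By (8) and dominated convergence in the variable F, the increase of J on $|x-j\pi|\le\pi/2$ is

$$4\delta\int r^2\sin^2F\,dF=4\delta L_j^2\Big(\int_0^\pi\sin^4F\,dF+o(1)\Big)=\frac{3\pi}{2}\delta L_j^2\,(1+o(1)).$$

The function $q=F'|\zeta|^2$ vanishes at both ends and obeys $q'=-J|\zeta|^2$. Hence $F=O(cx^2)$ on (0,π/2], so $r^2w$ is bounded there, and likewise at the other end. Away from the bellies J therefore varies only by O(δ). Summing the increases gives $c\asymp\delta\sum L_j^2$, and in particular δ = o(c).

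At a belly, $q_j=q(x_j)=|\zeta||\zeta'|=(1+o(1))/L_j$. Put $q_0=q_{n+1}=0$. Integrating $q'=-J|\zeta|^2$ over neighbouring intervals gives

$$2q_j-q_{j-1}-q_{j+1}=\frac{3\pi^2}{4}\delta L_j^2+o(c).$$

The inverse of the matrix on the left has positive entries. Therefore $q_j\asymp c$ for all j, and $c^3\asymp\delta$. Rescaling by $(3\pi^2\delta/4)^{1/3}$ yields (13).

## V. Stability Analysis

### A. Perturbation Equations

Take any NLS wormhole with nonconstant F and any m. We perturb it within (1):

$$(\delta\rho,\ \delta u,\ \sqrt\alpha\,\delta F)=Y(x)\,e^{\lambda t},\qquad Y=(\sigma,\nu,f),\qquad\lambda>0 .$$

Put $K=\lambda^2R^4$. The linearized equations of (2) say that Y lies in the kernel of the quadratic form

$$\begin{aligned}Q_\lambda(Y)=\int\Big\{&-\sigma'^2+\nu'^2+f'^2+K\big[f^2-\sigma^2+\nu^2-4(\sigma-\nu)^2\big]\\&+r^2\big[-2(1-2\alpha w)\sigma^2+4\sqrt\alpha\,\sin2F\,\sigma f+2\cos2F\,f^2\big]\Big\}dx .\end{aligned}\tag{14}$$

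We work in the space $\mathcal H$ with squared norm $\int(|Y'|^2+r^4|Y|^2)dx$. This is the radial Sobolev space $H^1$ of a static slice. Elements of the kernel are smooth and vanish at both ends.

They also satisfy the constraints. With β = σ−ν, the linearized $\mathcal E_{tx}$ is proportional to

$$M=\beta'-\rho'\beta-(\rho'-u')\nu+\sqrt\alpha\,F'f\ \in L^2(dx),$$

and (3) gives M″ = KM. If M ≠ 0, the convex function M² is bounded away from zero near one end. There $K\asymp|x-x_\pm|^{-4}$, so two integrations give $|M|\gtrsim|x-x_\pm|^{-2}$. This contradicts $M\in L^2$. Thus M = 0, and $\mathcal E_{xx}$ vanishes by (3).

No nonzero Y is pure gauge. Since D ≠ 0, a gauge vector that preserves δφ = 0 has no x component. It then leaves R, F and $g_{xx}$ unchanged, which forces Y = 0.

It remains to find a kernel for some λ > 0. The form is unbounded above and below, so one negative trial function does not suffice. We compare negative directions at small and at large λ.

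### B. Static Perturbations

Let $\|\sigma\|^2=\int(\sigma'^2+2r^2\sigma^2)dx$, and consider

$$S(\sigma,f)=Q_0(\sigma,0,f)=-\|\sigma\|^2+\|f\|^2+B(\sigma,f).$$

The form B is compact for this norm, because its coefficients $r^2w$ and $r^2\sin2F$ are bounded on the bounded x interval. The key step is the decomposition

$$S=\tilde S-2(1-\alpha)\int r^2w\,(\sigma^2+f^2)\,dx,\tag{15}$$

$$\tilde S=-\|\sigma\|^2+\|f\|^2+\int r^2\big[2(1+\alpha)w(\sigma^2-f^2)+4\sqrt\alpha\,\sin2F\,\sigma f\big]dx .$$

The form $\tilde S$ changes sign under the isometry $(\sigma,f)\mapsto(-f,\sigma)$. The last term of (15) is negative, because α < 1 by Section IV A.

Choose increasing d-dimensional spaces $T_d\subset C_c^\infty$ with dense union. On $T_d\times T_d$ the operator $\tilde S_d$ representing $\tilde S$ has a symmetric spectrum. Its lowest d eigenvectors span an invariant space $\mathcal N_d$ on which $\tilde S\le0$.

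We claim that S is negative definite on $\mathcal N_d$, uniformly in d. Otherwise there are unit vectors $Y_i\in\mathcal N_{d_i}$ on which both terms of (15) tend to zero. The zeros of w are isolated, so the second term forces $Y_i\to0$ weakly. The first term forces $\tilde S_{d_i}Y_i\to0$ in norm, by semidefiniteness. But $\tilde S_d$ is diag(−1,1) plus the projection of a fixed compact operator, so $\|\tilde S_{d_i}Y_i\|\to1$. This proves the claim.

By compactness, the terms of B involving a unit vector $\sigma\perp T_d$ tend to zero uniformly as d → ∞. Fix d large and define

$$V=\{(\sigma,0,0)\in\mathcal H:\ \sigma\perp T_d\},\qquad \mathcal N=\{(\sigma,0,f):\ (\sigma,f)\in\mathcal N_d\},$$

with orthogonality taken in $\|\cdot\|$. Then $S\le-2\theta\|Y\|^2$ on $V\oplus\mathcal N$ for some θ > 0.

For ν = 0 we have $Q_\lambda=S+\int K(f^2-5\sigma^2)dx$. Hence $Q_\lambda$ is uniformly negative on V, in the norm of $\mathcal H$, for every λ > 0. Since f ranges only over $T_d$, we also have

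$$Q_\lambda(Y)\le-\theta\|Y\|^2\quad\text{on }V\oplus\mathcal N\quad\text{for small }\lambda .\tag{16}$$

### C. An Additional Negative Direction

Put

$$z=\lambda re^{-2mx},\qquad \psi=e^{mx-z},\qquad Z=\big(z\psi,\ (1+z)\psi,\ 0\big)\in\mathcal H .$$

With $p=\rho'-2m$ we have $z'=pz$ and $K=r^2z^2$. The integrand of $Q_\lambda(Z)$ is

$$\psi^2\big[m^2(1+2z)-(p^2+4mp+2\rho'')z^2+2p^2z^3+r^2z^2(2z-3)\big].$$

We add the derivative of $\psi^2[2pz^2+m(4z^2-2z-1)]$, a function that vanishes at both ends. This gives

$$Q_\lambda(Z)=\int\psi^2\big[m^2(8z^3-4z^2-2z-1)+(r^2-\rho'^2)z^2(2z-3)\big]dx .$$

The function $r^2-\rho'^2=k^2-\alpha r^2H$ is bounded and tends to k² at both ends.

Now let λ → 0. For m ≠ 0 we use dominated convergence. For m = 0 we use $z^2dx=\lambda^2d\eta$ and $\int_0^\infty(2z-3)e^{-2z}dz=-1$. The result is

$$Q_\lambda(Z)=\begin{cases}-m^2\int e^{2mx}dx+o(1),&m\ne0,\\[2pt]-2k^2\lambda+o(\lambda),&m=0.\end{cases}\tag{17}$$

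For Y = (σ,0,f), integration by parts gives the mixed term

$$Q_\lambda(Z,Y)=\int z\psi\,\big[\chi\sigma+2\sqrt\alpha\,r^2\sin2F\,f\big]dx,$$

$$\chi=(p^2-r^2)(1-3z+z^2)+2\alpha r^2w(1+z)+2mp(1-z)+m^2 .$$

Since $|\chi|\le C(1+|m|r)(1+z^2)$, the Cauchy–Schwarz inequality yields

$$Q_\lambda(Z,Y)^2\le C\|Y\|^2\int(r^{-1}+|m|)^2z^2(1+z^2)^2e^{-2z}dx .$$

The integral is o(1) for m ≠ 0 and O(λ²) for m = 0. In both cases it is $o(|Q_\lambda(Z)|)$ by (17). Together with (16), this shows that *$Q_\lambda$ is negative definite on $V\oplus\mathcal N\oplus\mathbb RZ$ for small λ*.

### D. The Unstable Mode

Let $\mathcal H_+=\{Y:\sigma=\frac45\nu\}$. On this space the first line of (14) is

$$\int\big(\tfrac9{25}\nu'^2+\tfrac15K\nu^2+f'^2+Kf^2\big)dx .$$

The second line is bounded by $C\int r^2|Y|^2dx$. It is therefore compact on $\mathcal H$, and at most $C\lambda^{-2}\int K|Y|^2dx$ in size. So $Q_\lambda$ is uniformly positive on $\mathcal H_+$ for large λ.

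Placing $T_d$ in the σ component, we have $\mathcal H=V\oplus T_d\oplus\mathcal H_+$. On $T_d\oplus\mathcal H_+\cong\mathcal H/V$ define

$$\hat Q_\lambda(Y)=\max_{X\in V}Q_\lambda(Y+X).$$

The maximum is attained at a unique X, and $\hat Q_\lambda$ is a bounded form, norm continuous in λ. It dominates $Q_\lambda$, which on this space is uniformly positive up to a compact form. The essential spectrum of $\hat Q_\lambda$ is therefore positive.

Let μ(λ) be the (d+1)-th min–max value of $\hat Q_\lambda$. It is continuous in λ. For large λ it is positive, since $\mathcal H_+$ has codimension d. For small λ it is negative, since $\hat Q_\lambda<0$ on the image of $\mathcal N\oplus\mathbb RZ$, which has dimension d+1.

Hence μ(λ) = 0 for some λ > 0. This value lies below the essential spectrum, so it is an eigenvalue. An eigenvector Y and its maximizer X give a nonzero element Y+X of the kernel of $Q_\lambda$.

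Thus *every NLS wormhole has an unstable radial mode, with $\omega^2=-\lambda^2<0$*. The case of constant F is covered by [7].

## VI. Excited and Skyrmionic Wormhole Solutions

### A. Excited NLS Wormholes

Let $\mathcal C$ be the set of α > 1/2 for which Γ does not escape. It is closed in (1/2,∞), since escape is an open condition. We first show that it is discrete.

On Γ we have $\dot N=-\alpha P^2$ and $\alpha H=N^2-1$. So H < 0 and 0 < F < π as long as N > −1. For $\alpha\in\mathcal C$ the orbit is thus bounded. Its limit points have $P=\sin2F=0$ and $N^2=1-2\alpha w$, so Γ converges to (0,0,−1) or (π,0,−1). Such orbits are the closed static universes found numerically in [14].

Within the surface E = 0 the limit is a saddle whose unstable branches escape. Near a point of $\mathcal C$, membership in $\mathcal C$ therefore means that Γ lies on the local stable curve. This is an analytic equation in α. Hence $\mathcal C$ either has no accumulation point in (1/2,∞) or is the whole interval. For α > 1 the argument of Section IV A gives P > 0 and J < 0 on Γ. Then h increases from zero, and Γ cannot converge. So $\mathcal C$ is discrete.

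Now take $\alpha\in(1/2,1)\setminus\mathcal C$ and an admissible pair (W,ε). Let $a_j$ be the alternating word of length j that begins with ε. Let $a_j^*$ be $a_j$ with its last letter repeated forever.

By (a) and (c), the appropriate one of ±Γ has word $a_\ell^*$ for some ℓ ≥ 2. Escape is open, so (c) can be sharpened:

*Near a wormhole with word $Wa_j$, j ≥ 0, every orbit in $U_{Wa_{j+1}}$ has word $Wa_{j+\ell}^*$.*

Take I′ and $c_0$ as in Section IV B. Let I″ be the component of $I'\cap U_{Wa_2}$ that adjoins $c_0$. Its other endpoint lies in I′, because I′ contains the orbit $W\varepsilon\varepsilon\cdots$. That endpoint is thus a wormhole with word $Wa_1$. Near the two ends of I″ the words are therefore $Wa_\ell^*$ and $Wa_{\ell+1}^*$.

Let L be the even number among ℓ and ℓ+1. Let I‴ be the component of $I''\cap U_{Wa_L}$ that adjoins the end with word $Wa_L^*$. There are two cases.

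- If I‴ = I″, then L = ℓ, and the words near the other end begin with $Wa_{L+1}$.
- Otherwise I‴ ends inside I″, at a wormhole with word $Wa_j$ where 2 ≤ j < L. The nearby words in I‴ are $Wa_{j+\ell}^*$, and these also begin with $Wa_{L+1}$.

Since L is even, $a_L^*=a_L\bar\varepsilon\bar\varepsilon\cdots$ and $a_{L+1}=a_L\varepsilon$. So *$(Wa_L,\bar\varepsilon)$ is admissible*.

The block $a_L$ has charge zero. We may repeat this step any number of times and then append |n| equal letters by Section IV B. This produces *infinitely many profiles of every charge n*.

Inside each block F turns, and there H < 0. Between consecutive blocks F crosses a multiple of π, and there H > 0. By $\dot H=-2NP^2$, the number of sign changes of N grows without bound with the number of blocks. For m = 0, so does the number of throats.

### B. Skyrmionic Wormholes

Equations (4) involve γ only through $y=\gamma/R^2$. Small γ at fixed size is thus equivalent to large size at fixed Skyrme coupling.

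Let (W,ε) be admissible, with interval I. By analyticity the parameters with word W are isolated in I, since otherwise they would fill it. As I meets both $U_{W+}$ and $U_{W-}$, at one of these parameters the family crosses from one side of the stable manifold of (nπ,0,1) to the other. Fix this profile and any k and m. For $W=+^n$ it is the unique monotone profile.

In the five-dimensional system (4), the point (nπ,0,1,0,0) has eigenvalues 1, −2, −2, −1, −2. Its stable manifold is a hypersurface. The point (0,0,−1,0,0) has the opposite eigenvalues, and its local unstable manifold is a graph over (F,N,v,y).

Represent the NLS family by a short curve in this unstable manifold, at s = 0 and y = 0. Displace the curve within the manifold to $y=\gamma/R(0)^2$, keeping R(0) and A(0) fixed. For small γ its endpoints still arrive on opposite sides of the stable hypersurface. Some point between them therefore lies on a connecting orbit.

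Along this orbit N∓1 and v decay exponentially at the ends, so it satisfies the wormhole boundary conditions. Equation (5) gives D² > 0 by continuity. We have obtained a Skyrmionic wormhole with word W.

We can shorten the curve as γ → 0. The connecting orbit then converges to the NLS orbit uniformly in s, with uniform exponential decay at both ends. The changes in ρ and u therefore tend to zero uniformly as well.

The second variation of (2) is a quadratic form in $(Y',\,rY,\,\lambda R^2Y)$ with coefficients smooth in (F,P,y). Written in the variable s, it converges to (14) in norm, uniformly for λ in compact subsets of (0,∞).

Choose such an interval on whose ends μ has opposite signs. For small γ, negativity on V, positivity of the essential spectrum and these two signs all persist. The argument of Section V A is unchanged, apart from a factor 1+2yw in the last term of M. Hence *these Skyrmionic wormholes are linearly unstable*.

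## VII. Conclusion

The NLS wormholes have two sharp thresholds. Up to α = 1/2 they are classified completely by charge, size and mass parameter. Between 1/2 and 1 infinitely many excited profiles accompany the monotone ones, except possibly at the discrete couplings that admit a closed static universe. At α = 1 the monotone wormholes break into chains of Einstein universes, and from there on none with a nonconstant chiral field exists.

The factor 1−α controls both existence, through (8), and instability, through (15). The condition that allows an NLS wormhole to exist thus also gives it a growing mode, so the instability observed in [3] holds for all of them.

For the Skyrme model our results cover the large wormholes of Section VI B. At general size, and for α ≥ 1, the evidence remains the numerical work of [3].
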